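\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\MR}{\mathcal{MR}}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}

\begin{document}
\title[Radializing and controlling skeleta via a product formula]{Radializing and controlling skeleta of Berkovich curves via a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a finite \'etale morphism of quasi-smooth Berkovich curves over an algebraically closed, complete, nontrivially valued nonarchimedean field of characteristic $0$. A theorem of Baldassarri and Bojkovi\'c says that a skeleton of $f$ is radializing exactly when it controls the radii of convergence of $f_*(\cO_Y,d_Y)$.

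We give a short proof. The radii at a point are encoded by the product of the inverse profiles of $f$ along the fiber, and the maximum principle bounds each factor below by its generic value. Hence the product is constant if and only if every factor is.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$, complete for a nontrivial nonarchimedean absolute value. By semistable reduction, a quasi-smooth strictly $k$-analytic curve contains a \emph{skeleton}, a locally finite graph whose complement falls apart into open discs \cite{Duc}. For a finite morphism $f:Y\to X$ one can choose skeleta with $\Gamma_Y=f^{-1}(\Gamma_X)$, see \cite{Col,Duc}. Away from such a pair $\Gamma_f=(\Gamma_Y,\Gamma_X)$ the morphism is a family of power series, one for each disc, and one would like to know how much they have in common.

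Temkin \cite{Te} measures this by the \emph{profile} $\pf_a$ at a point $a\in Y(k)$. This is the function which sends the radius of a disc around $a$ to the radius of its image. The skeleton $\Gamma_f$ is \emph{radializing} if $\pf_a$ is determined by the point of $\Gamma_Y$ to which $a$ retracts. For compact curves, Temkin showed that all large enough skeleta have this property.

There is a parallel notion for a $p$-adic differential equation on $X$. The radii of convergence of its solutions at a point $x$, measured relative to $\Gamma_X$, form its \emph{multiradius} $(\cR_1(x),\dots,\cR_d(x))$. The skeleton $\Gamma_X$ is \emph{controlling} if the multiradius factors through the retraction to $\Gamma_X$. The continuity of the multiradius and the existence of controlling skeleta come from the work of Baldassarri \cite{Ba}, Pulita \cite{Pu} and Poineau--Pulita \cite{PP}.

\smallskip
Our purpose is to give a simpler proof of the following result, due to Baldassarri and Bojkovi\'c \cite[Theorem 4.1]{BB} (Theorem \ref{thm:main} below).

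\begin{thm*}
A skeleton $\Gamma_f=(\Gamma_Y,\Gamma_X)$ of a finite \'etale morphism $f:Y\to X$ of quasi-smooth strictly $k$-analytic curves is radializing if and only if $\Gamma_X$ controls $f_*(\cO_Y,d_Y)$ with respect to $\Gamma_X$.
\end{thm*}

The only earlier proof known to us is the original one. It treats discs by an induction on the slopes of valuation polygons, using weakly $n$-radial morphisms. It then reduces curves to discs by lifting the factorization of the reduction of $f$ into a radicial and a separable part. This reduction relies on the continuity and finiteness theorems of \cite{Pu,PP}. The proof below needs neither the induction, nor the factorization, nor those theorems, and it does not use Temkin's theorem. Its only inputs are Newton polygons and standard facts on affinoids with good reduction, which are listed in Section \ref{sec:reduction}.

\smallskip
There are two ingredients. The first (Lemma \ref{lem:product}) is the identity
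\[
\prod_{a\in f^{-1}(x)}\pf_a^{-1}(s)=\prod_{i=1}^d\min\Big(1,\frac{s}{\cR_i(x)}\Big),\qquad x\in X(k),\quad 0<s\le 1,
\]
for the radii of $f_*(\cO_Y,d_Y)$. It holds whether or not $\Gamma_f$ is radializing. The second (Lemma \ref{lem:max}) says that each factor on the left is at least its generic value, with equality outside finitely many discs. Since the factors can deviate in one direction only, their deviations cannot cancel. This proves the theorem. It also gives the other result of \cite{BB}, a criterion for discs (Corollary \ref{cor:discs}).

\begin{thm*}
A finite \'etale morphism of open unit discs is radial precisely when points of the target with equal radii have equally many preimages.
\end{thm*}

Both ingredients have antecedents. Bojkovi\'c and Poineau \cite{BP} computed the radii of a pushforward in terms of profiles. From them we take the count of solutions by connected components (see also \cite[Lemma 3.9]{BB}), and the idea of encoding a multiradius in a piecewise monomial function \cite[Section 3]{BP}. For a radial morphism of discs, the identity above is the integrated form of a relation in \cite[Section 1.2.1]{BP}. Pushforwards by arbitrary finite \'etale morphisms of discs are described in \cite{Bo}. The expression of the profile by Taylor coefficients, and the growth of these toward the boundary of a disc, are used in \cite[Section 2.2]{BB}. Comparison with a generic point is the idea behind Dwork's transfer theorem (see \cite{Ke}). What we add is to multiply over the whole fiber without assuming radiality, so that the theorem becomes the case of equality in a single inequality.

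\smallskip
Section \ref{sec:profiles} deals with profiles and ends with the maximum principle. Section \ref{sec:push} contains the product formula, and Section \ref{sec:main} combines the two.

\section{Some properties of profiles}\label{sec:profiles}

The field $k$ is as above, with any residue characteristic. The letter $K$ denotes a complete algebraically closed valued extension of $k$, possibly $k$ itself. We keep the name $f$ for a morphism after extension of scalars. Curves are separated, quasi-smooth and strictly analytic.

\subsection{Profiles on open discs}
\subsubsection{}
A \emph{coordinate} on an open unit disc over $K$ is an isomorphism with the standard one. For a rational point $a$ and $r<1$, we write $D(a,r^-)$ and $D(a,r)$ for the open and closed subdiscs of radius $r$ around $a$, and $\zeta_{a,r}$ for the maximal point of $D(a,r)$. These do not depend on the coordinate. If $h$ is a positive piecewise monomial function, $\partial h(s)$ denotes the left derivative of $\log h$ with respect to $\log s$.

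\subsubsection{}
Let $f:B\to D$ be a finite \'etale morphism of open unit discs over $K$, and let $a\in B(K)$. In coordinates $T$ and $S$ vanishing at $a$ and $f(a)$, we have $S\circ f=\sum_{i\ge1}c_iT^i$. Here $|c_i|\le1$, and the first index with $|c_i|=1$ is $\deg f$.

\begin{defn}\label{def:profile}
The \emph{profile} of $f$ at $a$ is the function $\pf_a(r)=\max_{i\ge1}|c_i|r^i$ on $[0,1]$. Its inverse function is denoted by $\qf_a$. The morphism $f$ is \emph{radial} if $\pf_a$ is the same for all $a\in B(K)$.
\end{defn}

Only the terms with $i\le\deg f$ matter, so $\pf_a$ is an increasing piecewise monomial homeomorphism of $[0,1]$. For $r<1$ we have $\pf_a(r)=|(S\circ f)(\zeta_{a,r})|$, which is independent of the coordinates. By the theory of Newton polygons \cite{La}, the series $S\circ f$ has $\partial\pf_a(r)$ zeros in $D(a,r^-)$. They are simple because $f$ is \'etale.

\begin{lemma}\label{lem:count}
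Let $x\in D(K)$ and $0<s<1$. The connected components of $f^{-1}(D(x,s^-))$ are the discs $D(a,\qf_a(s)^-)$ with $a\in f^{-1}(x)$. The number of distinct ones is
\[
\sum_{a\in f^{-1}(x)}\partial\qf_a(s).
\]
\end{lemma}

\begin{proof}
Let $a\in f^{-1}(x)$ and $r=\qf_a(s)$. We have $|S\circ f|<s$ on $D(a,r^-)$, and $|S\circ f|=s$ at the only boundary point $\zeta_{a,r}$ of this disc. So $D(a,r^-)$ is a component of $f^{-1}(D(x,s^-))$. Every component arises in this way: $f$ is open and closed, so each component maps onto $D(x,s^-)$.

The disc $D(a,r^-)$ contains $\partial\pf_a(r)=1/\partial\qf_a(s)$ points of $f^{-1}(x)$. Thus a component containing $m$ points of the fiber contributes $m$ terms to the sum, each equal to $1/m$.
\end{proof}

\subsection{Skeleta and good reduction}\label{sec:reduction}
\subsubsection{}
Take a locally finite set of type 2 points of a curve $X$ whose complement is a disjoint union of open unit discs and open annuli (punctured discs included). The union $\Gamma$ of this set with the skeleta of the annuli is a \emph{skeleton} of $X$. The components of $X\setminus\Gamma$ are open unit discs, which we call \emph{$\Gamma$-discs}. Each is either a connected component of $X$, or has a single boundary point, which lies in $\Gamma$ and has type 2. The retraction $r_\Gamma$ fixes $\Gamma$ and sends each disc of the latter kind to its boundary point. The skeleton $\Gamma$ lifts canonically to a skeleton of $X_K$ \cite[Section 2.2]{PP}, so we may also speak of the $\Gamma$-discs of $X_K$.

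To treat empty and nonempty skeleta together, we call \emph{block} either a fiber of $r_\Gamma$, or a $\Gamma$-disc which is a connected component of $X$. The blocks partition $X$. The fiber over a point of type 3 is reduced to that point, and we call such a block \emph{trivial}.

From now on $f:Y\to X$ is a finite \'etale morphism of curves over $k$, and $\Gamma_f=(\Gamma_Y,\Gamma_X)$ is a \emph{skeleton of $f$}, that is, a pair of skeleta with $f^{-1}(\Gamma_X)=\Gamma_Y$. The preimage of a $\Gamma_X$-disc is then a finite union of $\Gamma_Y$-discs, each finite \'etale over it. It follows that $f$ commutes with the retractions and sends blocks into blocks. Every $a\in Y(k)$ has a profile $\pf_a$, computed on the $\Gamma_Y$-disc which contains it. In this language, \cite[Definitions 2.6 and 2.23]{BB} read as follows.

\begin{defn}
The skeleton $\Gamma_f$ is \emph{radializing} if $\pf_a=\pf_{a'}$ whenever $a,a'\in Y(k)$ lie in the same block.
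\end{defn}

\subsubsection{}
Let $U$ be a connected affinoid curve with good reduction, meaning that its canonical reduction $\widetilde U$ is smooth. A single point $\xi$, the \emph{maximal point}, reduces to the generic point of $\widetilde U$. The fibers over the infinitely many closed points are open unit discs, the \emph{residue discs}. Removing finitely many of them from $U$ leaves an affinoid whose reduction is the corresponding open subset of $\widetilde U$. We use three standard facts.

\begin{itemize}
\item[(R1)] For $g\in\cO(U)$ we have $|g|\le|g(\xi)|$ on $U$, and the locus of strict inequality is a finite union of residue discs. (If $|g(\xi)|=1$, these are the discs over the zeros of $\widetilde g$.) See \cite[Section 2.4]{Ber}.
\item[(R2)] The reduction of $U_K$ is $\widetilde U\otimes\widetilde K$. Suppose that $T\in\cO(U)$ satisfies $|T|\le1$ and reduces to an \'etale map $\widetilde U\to\mathbb A^1$. Then for every $a\in U(K)$ the function $T-T(a)$ is a coordinate on the residue disc of $a$ in $U_K$. See \cite[Proposition 2.2]{BL}.
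\item[(R3)] Let $\xi$ be a type 2 point of a skeleton $\Gamma$ of $X$. Removing a finite nonempty family of $\Gamma$-discs from $r_\Gamma^{-1}(\xi)$ leaves an affinoid $U$ with good reduction and maximal point $\xi$. For every $K$, the residue discs of $U_K$ are $\Gamma$-discs of $X_K$. This is part of the dictionary between skeleta and semistable models; see \cite[Section 4.3]{Ber}, \cite[Chapters 5--6]{Duc} and \cite[Section 2.2]{PP}.
\end{itemize}

\begin{defn}
A \emph{cell} in a block $r_\Gamma^{-1}(\xi)$ is an affinoid as in \textup{(R3)}. A \emph{cell} in a block which is an open disc is a closed subdisc with radius in $|k^\times|$. A cell $U$ of $X$ is \emph{adapted} if $f^{-1}(U)$ is a finite union of cells lying in distinct blocks of $Y$. We call these the cells \emph{above} $U$.
\end{defn}

\begin{lemma}\label{lem:cells}
Any two points of a nontrivial block of $X$ lie in a common adapted cell.
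\end{lemma}

\begin{proof}
Suppose that the block is $r_{\Gamma_X}^{-1}(\xi)$. The components of its preimage are the blocks $r_{\Gamma_Y}^{-1}(\eta)$ with $f(\eta)=\xi$, and each maps onto it. Remove from it one $\Gamma_X$-disc containing neither of the two points. This removes a finite nonempty family of $\Gamma_Y$-discs from each $r_{\Gamma_Y}^{-1}(\eta)$, so the resulting cell is adapted.

Suppose that the block is an open disc, with coordinate $S$. Each component of its preimage is an open disc and a block. If such a component has coordinate $T$ and degree $e$, then $|S\circ f|=|T|^e$ wherever $|T|$ is close to $1$. For $\rho\in|k^\times|$ close to $1$, the cell $\{|S|\le\rho\}$ therefore contains the two points, and its preimage in this component is the cell $\{|T|\le\rho^{1/e}\}$.
\end{proof}

Let $V$ be a cell above an adapted cell $U$. The finite morphism $V_K\to U_K$ has finite reduction \cite[Section 6.3.5]{BGR}. So it sends residue discs to residue discs, and the preimage of a residue disc is a finite union of residue discs. By (R3), the preimage of the $\Gamma_X$-disc of any $x\in U(K)$ is then a finite union of $\Gamma_Y$-discs of $Y_K$. (If the block of $U$ is an open disc, this is clear directly.) In particular, $\pf_a$ and $\qf_a$ are defined for every $a\in V(K)$, again on the $\Gamma_Y$-disc of $a$.

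\subsection{A maximum principle}
Every point $y$ of $V$ is the image of some $a\in V(K)$, for a suitable $K$. This allows us to compare profiles with the one at the maximal point.

\begin{lemma}\label{lem:max}
Let $V$ be a cell above an adapted cell, and let $\eta$ be its maximal point.
\begin{enumerate}
\item For $a\in V(K)$, the functions $\pf_a$ and $\qf_a$ depend only on the image $y\in V$ of $a$. We denote them by $\pf_y$ and $\qf_y$.
\item Let $0<s<1$. Then $\qf_y(s)\ge\qf_\eta(s)$ for all $y\in V$, and the set
\[
E_V(s)=\{y\in V\mid \qf_y(s)>\qf_\eta(s)\}
\]
is a finite, possibly empty, union of residue discs of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose coordinates. If the block of $V$ is an open disc, put $W=V$, and let $T$ and $S$ be coordinates on this block and on its image. Otherwise, fix a residue disc $B$ of $V$. A smooth curve is Zariski locally \'etale over $\mathbb A^1$, so there is a cell $U'\supset f(B)$ carrying a function $S$ as in (R2). Only finitely many residue discs of $V$ are mapped outside $U'$. Hence there is also a cell $W$, with $B\subset W\subset V\cap f^{-1}(U')$, carrying a function $T$ as in (R2). Each such $W$ contains $\eta$ and all but finitely many residue discs of $V$. So finitely many of them cover $V$, and it suffices to prove both assertions on one $W$.

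In either case, for every $a\in W(K)$, the functions $T-T(a)$ and $S-S(f(a))$ are coordinates on the $\Gamma_Y$-disc of $a$ and on its image. In particular $dT$ vanishes nowhere on $W$, and we may put
\[
g_i=\frac1{i!}\Big(\frac{d}{dT}\Big)^i(S\circ f)\in\cO(W),\qquad i\ge1.
\]
On the $\Gamma_Y$-disc of $a$, Taylor's formula reads $S\circ f-S(f(a))=\sum_{i\ge1}g_i(a)(T-T(a))^i$. If $y$ is the image of $a$, then $|g_i(a)|=|g_i(y)|$, so
\begin{equation}\label{eq:taylor}
\pf_a(r)=\max_{i\ge1}|g_i(y)|\,r^i .
\end{equation}
This proves (1).

Now take $r=\qf_\eta(s)$, and let $I$ be the nonempty set of indices with $|g_i(\eta)|r^i=s$. By \eqref{eq:taylor} and (R1), we have $\pf_y(r)\le\pf_\eta(r)=s$, that is, $\qf_y(s)\ge r$. The inequality is strict exactly when $|g_i(y)|<|g_i(\eta)|$ for all $i\in I$. By (R1) again, this condition defines a finite union of residue discs.
\end{proof}

\section{The multiradius of the pushforward}\label{sec:push}

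\subsection{Generalities on the multiradius}
Since $f$ is \'etale, $f_*\Omega^1_Y\cong f_*\cO_Y\otimes\Omega^1_X$. The differential $d_Y$ therefore defines a connection on the locally free sheaf $f_*\cO_Y$. This is the differential equation $f_*(\cO_Y,d_Y)$, and its formation commutes with extension of scalars. Its horizontal sections over an open set are the functions $g$ on the preimage with $dg=0$.

Let $x\in X(K)$, and let $d$ be the degree of $f$ over $x$. For $0<s<1$, let $N_x(s)$ be the dimension of the $K$-vector space of horizontal sections over $D(x,s^-)$, the radius being measured in the $\Gamma_X$-disc of $x$.

\begin{defn}[cf.\ {\cite[Definitions 3.1 and 3.2]{BB}}]
The \emph{multiradius} of $f_*(\cO_Y,d_Y)$ at $x\in X(K)$ is $\MR(x)=(\cR_1(x),\dots,\cR_d(x))$, where
\[
\cR_i(x)=\sup\{s\in(0,1)\mid N_x(s)\ge d-i+1\}.
\]
The multiradius at an arbitrary point of $X$ is the multiradius at a $K$-rational point above it. We say that $\Gamma_X$ \emph{controls} $f_*(\cO_Y,d_Y)$ \emph{with respect to} $\Gamma_X$ if $\MR$ is constant on every block of $X$.
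\end{defn}

On a component of $X$ which meets $\Gamma_X$, the last condition says that $\MR=\MR\circ r_{\Gamma_X}$ at points of all types. On a disc with empty skeleton, it says that $\MR$ is constant.

\subsection{A product formula}

\begin{lemma}\label{lem:product}
Let $U$ be an adapted cell and $x\in U(K)$. For $0<s\le1$ put
\[
H_x(s)=\prod_{a\in f^{-1}(x)}\qf_a(s),
\]
the product being over the $d$ points of $Y(K)$ above $x$. Then
\begin{equation}\label{eq:product}
H_x(s)=\prod_{i=1}^d\min\Big(1,\frac{s}{\cR_i(x)}\Big).
\end{equation}
In particular, $H_x$ and $\MR(x)$ determine each other.
\end{lemma}

\begin{proof}
In characteristic $0$, a function on a disc with zero differential is constant. Apply Lemma \ref{lem:count} to each $\Gamma_Y$-disc above the $\Gamma_X$-disc of $x$. We find that $N_x(s)$ is the number of components of $f^{-1}(D(x,s^-))$, and that
\[
N_x(s)=\sum_{a\in f^{-1}(x)}\partial\qf_a(s)=\partial H_x(s).
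\]
The function $N_x$ is nonincreasing and equals $d$ for small $s$. So the radii are positive, and their definition gives
\begin{equation}\label{eq:N}
N_x(s)=\#\{i\mid \cR_i(x)>s\}\qquad\text{for } s\notin\{\cR_1(x),\dots,\cR_d(x)\}.
\end{equation}
Thus the two sides of \eqref{eq:product} have the same logarithmic derivative outside a finite set. Both are continuous, piecewise monomial and equal to $1$ at $s=1$, so they coincide. Finally, \eqref{eq:product} expresses $H_x$ through $\MR(x)$, while $\MR(x)$ is defined through $N_x=\partial H_x$.
\end{proof}

\section{Comparison of radializing and controlling skeleta}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\Gamma_f=(\Gamma_Y,\Gamma_X)$ be a skeleton of a finite \'etale morphism $f:Y\to X$ of quasi-smooth strictly $k$-analytic curves. The following are equivalent.
\begin{enumerate}
\item $\Gamma_f$ is radializing.
\item $\Gamma_X$ controls $f_*(\cO_Y,d_Y)$ with respect to $\Gamma_X$.
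\item $\MR(x)=\MR(x')$ whenever $x,x'\in X(k)$ lie in the same block.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be an adapted cell. Let $V_1,\dots,V_n$ be the cells above it, $\eta_j$ their maximal points and $d_j$ their degrees over $U$. A point $x\in U(K)$ has exactly $d_j$ preimages in $V_j(K)$. For $0<s<1$, Lemma \ref{lem:max} therefore gives
\begin{equation}\label{eq:key}
H_x(s)\ \ge\ \prod_{j=1}^n\qf_{\eta_j}(s)^{d_j}.
\end{equation}
All the factors are positive. So equality holds if and only if no point of $f^{-1}(x)$ lies over the set $E(s)=\bigcup_jE_{V_j}(s)$, which is a finite union of residue discs.

\smallskip
(1)$\Rightarrow$(2). If $E_{V_j}(s)$ were nonempty, both it and its complement in $V_j$ would contain a residue disc, hence a $k$-rational point. These two points would lie in one block and have different profiles, contrary to (1). So $E(s)$ is empty, and \eqref{eq:key} is an equality for all $s$, all $K$ and all $x\in U(K)$. By Lemma \ref{lem:product}, the multiradius is constant on $U$. By Lemma \ref{lem:cells}, it is constant on every block.

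\smallskip
(2)$\Rightarrow$(3) is clear.

\smallskip
(3)$\Rightarrow$(1). Let $a,a'\in Y(k)$ lie in the same block. By Lemma \ref{lem:cells} we may choose $U$ containing $f(a)$ and $f(a')$. Then $a$ and $a'$ lie in the same $V_j$. Fix $s\in(0,1)$. The set $f(E(s))$ is contained in finitely many residue discs of $U$, so \eqref{eq:key} is an equality for some $x\in U(k)$. By (3) and Lemma \ref{lem:product}, it is then an equality for every $x\in U(k)$, and in particular for $f(a)$ and $f(a')$. Hence
\[
\qf_a(s)=\qf_{\eta_j}(s)=\qf_{a'}(s).
\]
Since $s$ was arbitrary, $\pf_a=\pf_{a'}$.
\end{proof}

The criterion for discs \cite[Theorem 2.17]{BB}, which is a step in the original proof, is now a consequence.

\begin{cor}\label{cor:discs}
A finite \'etale morphism $f:B\to D$ of open unit discs over $k$ is radial if and only if $\#f^{-1}(z)$ is a function of the radius of $z\in D$. It suffices to check this at the points $z=\zeta_{x,\rho}$ with $x\in D(k)$, and the function in question determines the profile.
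\end{cor}

\begin{proof}
Let $x\in D(k)$ and $0\le\rho<1$. Let $s$ decrease to $\rho$ in Lemma \ref{lem:count}. We see that $f^{-1}(D(x,\rho))$ is a disjoint union of $\lim_{s\downarrow\rho}N_x(s)$ closed discs (points if $\rho=0$). Each is finite over $D(x,\rho)$, so its maximal point is its only point above $\zeta_{x,\rho}$. By \eqref{eq:N},
\[
\#f^{-1}(\zeta_{x,\rho})=\#\{i\mid\cR_i(x)>\rho\}.
\]
These numbers are independent of $x$, for every $\rho$, exactly when $\MR$ is constant on $D(k)$. By Theorem \ref{thm:main} for the empty skeleton, this means that $f$ is radial. In that case they determine the profile, because $\qf_a^{\,\deg f}=H_{f(a)}$.

It remains to count the preimages of a type 4 point $z$, of radius $\rho$, when $f$ is radial. The open discs containing $z$ form a basis of neighborhoods of $z$, and their radii decrease to $\rho$. The preimage of a small enough one has $\#f^{-1}(z)$ components. So \eqref{eq:N} gives $\#f^{-1}(z)=\#\{i\mid\cR_i>\rho\}$ here as well.
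\end{proof}

\begin{rmk}
The argument also works one disc at a time. Let $D$ be a $\Gamma_X$-disc with boundary point $\xi\in\Gamma_X$, and take an adapted cell $U\supset D$. The right-hand side of \eqref{eq:key} is the function $H$ of any $K$-rational point above $\xi$. Suppose that $\MR(x)=\MR(\xi)$ for a single $x\in D(k)$. Every $\Gamma_Y$-disc above $D$ contains a preimage of $x$, so none of these discs meets any $E(s)$. Thus $f$ is radial on each of them, with the profile of the boundary point, and $\MR$ is constant on $D$.
\end{rmk}

\end{document}
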